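\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem*{Remark}{Remark}
\newtheorem*{Example}{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Alt}{\operatorname{Alt}}

\begin{document}

\title[Schur multipliers of finite $p$-groups]
{On the abelian groups which occur as Schur multipliers of finite $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime and $B$ a finite abelian $p$-group. Berkovich asked whether $B$ must be the Schur multiplier of a non-abelian finite $p$-group (Kourovka Notebook, Problem 15.30). Positive answers were known for some families of groups $B$. We show that the answer is positive for every $p$ and every $B$. The groups we construct are $2$-generator and metabelian, and their nilpotency class can be made arbitrarily large. They are quotients of a torsion-free $p$-adic analytic group whose second cohomology is also isomorphic to $B$.
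\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite $p$-group. Its Schur multiplier $M(G)=H_2(G,\Z)$ is a finite abelian $p$-group, dual to $H^2(G,\Q_p/\Z_p)$. It is natural to ask which groups arise in this way. The first obstacle is that examples cannot simply be added together. By a theorem of Schur (see \cite[Chapter~2]{Ka}),
\begin{equation}
\label{eq:Schur}
M(G\times H)\cong M(G)\oplus M(H)\oplus \bigl(G/[G,G]\otimes H/[H,H]\bigr),
\end{equation}
and the last summand is nonzero for all non-trivial $p$-groups $G$ and $H$. The same formula shows that the multipliers of abelian $p$-groups are very special. For instance, their ranks are triangular numbers.

Problem 15.30 of the Kourovka Notebook \cite{Ko}, due to Berkovich, asks whether every finite abelian $p$-group is isomorphic to the multiplier of a non-abelian finite $p$-group. Rai \cite{Ra} proved this for elementary abelian groups when $p$ is odd. Recently Hatui, Mavely and Sabnam \cite{HMS} realized further families, again for odd $p$, and recorded the general problem as open.

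In this paper we solve the problem for all primes. Part (a) of the theorem below is the solution, and part (b) is a more precise form of it. Parts (c) and (d) give two other classes of groups with prescribed second cohomology.

\begin{Theorem}
\label{Thmain}
Let $p$ be any prime and let $B$ be a finite abelian $p$-group of rank $s$ and exponent $p^b$.
\begin{itemize}
\item[(a)] There is a non-abelian finite $p$-group $G$ with $M(G)\cong B$.
\item[(b)] Let $a$ and $m$ be positive integers with $a\geq b$ and $p^m\geq 2sp^b$. Then $G$ can be chosen to be a split extension of an abelian group by a cyclic group, of nilpotency class at least $1+\frac{m}{a}$, with
$$G/[G,G]\cong \Z/p^a\Z\oplus\Z/p^m\Z.$$
In particular, $G$ is $2$-generator and metabelian.
\item[(c)] There is a torsion-free $2$-generator $p$-adic analytic pro-$p$ group $\Gamma$ with $H^2(\Gamma,\Q_p/\Z_p)\cong B$.
\item[(d)] If $B$ is not cyclic, then $B$ is also the multiplier of a non-abelian finite $p$-group whose minimal number of generators is $3$.
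\end{itemize}
\end{Theorem}

Part (a) follows from (b), and letting $m$ grow we obtain infinitely many groups for each $B$. Part (d) is also a consequence of (b). Write $B=\Z/p^c\Z\oplus\Z/p^a\Z\oplus B'$, where $c\geq a\geq 1$ and $p^aB'=0$. Apply (b) to $B'$, with this $a$ and a sufficiently large $m\geq c$, and call the resulting group $G'$. Then $M(G'\times\Z/p^c\Z)\cong B$ by \eqref{eq:Schur}. Taking products over different primes, we also see that every finite abelian group is the multiplier of a finite nilpotent $2$-generator metabelian group.

\medskip
Let us outline the proof. It has parallels with the work of Ershov \cite{Er}, who bounded the second cohomology of the norm one group of a $p$-adic division algebra. He restricts central extensions to a normal subgroup on which they can be turned into Lie algebra cocycles. He then encodes the invariant cocycles by \emph{compatible sequences}, that is, sequences which satisfy a symmetry condition and a linear recurrence. In \cite{Er} the recurrence is dictated by the ground field. Here we choose the recurrence first and build a group to fit it.

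To a Laurent polynomial $h$ over $\Z_p$ we attach a $p$-adic analytic group $\Gamma=V\rtimes\Z_p$ and a sequence of finite quotients $G_m=V_m\rtimes\Z/p^m\Z$. Both $V$ and $V_m$ are abelian, so only the class $2$ case of the passage to Lie algebras is needed. This is why no primes have to be excluded. We show that restriction identifies the second cohomology of each of these groups with the group of invariant Lie cocycles. These correspond to the odd, suitably periodic sequences which satisfy the recurrence with characteristic polynomial $h$.

Such sequences turn out to be the characters of a ring $\Z_p[u]/(f,g)$, where $f$ and $g$ are the two coordinates of $h$ in a suitable basis. Since $h$ is at our disposal, so are $f$ and $g$. It remains to show that every finite abelian $p$-group is the additive group of such a ring. We do this by running the Euclidean algorithm backwards.

The cohomological tools are standard. For the second cohomology of semidirect products in general see Evens \cite{Ev} and Tahara \cite{Ta}. The three-term recurrence in \S~6 is of the kind familiar from continued fractions.

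\medskip
\noindent{\bf Organization.} In \S~2 we collect two facts about central extensions. In \S~3 we define the groups $\Gamma$ and $G_m$ and describe their structure. In \S~4 we derive parts (b) and (c) of Theorem~\ref{Thmain} from a result on invariant cocycles and a result on ideals of $\Z_p[u]$. These two results are proved in \S~5 and \S~6, respectively.

\medskip
\noindent{\bf Basic notations.} The prime $p$ is arbitrary throughout, and $\N$ is the set of positive integers. We write $A=\Q_p/\Z_p$, with the discrete topology and trivial group actions. For a pro-$p$ group $G$ we write $H^2(G)$ for the continuous cohomology group $H^2(G,A)$. If $G$ is finite, then $H^2(G)\cong\Hom(M(G),A)\cong M(G)$. The Pontryagin dual of an abelian pro-$p$ group $V$ is denoted by $V^\vee$, so $V^\vee=H^1(V,A)$.

\section{Central extensions and second cohomology}

\subsection{Central extensions of abelian groups}
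Let $V$ be an abelian pro-$p$ group. Denote by $\Alt(V)$ the group of continuous biadditive maps $\omega\colon V\times V\to A$ with $\omega(x,x)=0$ for all $x\in V$. If $V$ is regarded as an abelian $\Z_p$-Lie algebra, these are its continuous $A$-valued $2$-cocycles, and the only coboundary is $0$. Every central extension of $V$ by $A$ gives an element of $\Alt(V)$, obtained by taking commutators of lifts.

\begin{Lemma}
\label{lem:alt}
Taking commutators defines an isomorphism $H^2(V)\to\Alt(V)$ which commutes with the automorphisms of $V$.
\end{Lemma}

\begin{proof}
If $V$ is finite, then $H_2(V,\Z)$ is naturally isomorphic to $\bigwedge^2V$ by \cite[Theorem~V.6.4]{Br}. Since $A$ is divisible, the universal coefficient theorem gives $H^2(V)\cong\Hom(\bigwedge^2V,A)=\Alt(V)$. In general, both sides are the direct limits of the corresponding groups for the finite quotients of $V$.
\end{proof}

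\begin{Remark}
For odd $p$ the inverse map is given by the $\exp$ functor in class $2$: it sends $\omega$ to the class of the group cocycle $\frac12\omega$. The lemma itself holds for $p=2$ as well.
\end{Remark}

\subsection{The restriction map}
The next lemma gives conditions under which every invariant class extends, in exactly one way, to a semidirect product.

\begin{Lemma}
\label{lem:res}
Let $G=V\rtimes C$, where $V$ is an abelian pro-$p$ group and $C$ is a procyclic pro-$p$ group, finite or infinite. Assume that $H^1(C,V^\vee)=H^2(C,V^\vee)=0$. Then restriction to $V$ induces an isomorphism
$$H^2(G)\cong\Alt(V)^C.$$
\end{Lemma}

\begin{proof}
Consider the Hochschild--Serre spectral sequence
$$E_2^{i,j}=H^i(C,H^j(V,A))\Rightarrow H^{i+j}(G,A)$$
(see \cite[Chapter~II]{NSW}). We have $E_2^{2,0}=0$ because $C$ is procyclic and $A$ is divisible, and $E_2^{1,1}=0$ by assumption. Hence restriction is injective on $H^2(G)$, and its image is $E_\infty^{0,2}$.

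The differential $d_2$ on $E_2^{0,2}$ takes values in $H^2(C,V^\vee)=0$. The differential $d_3$ takes values in the bottom row. It vanishes because the extension splits, so that inflation from $C$ to $G$ is injective. Thus $E_\infty^{0,2}=H^2(V)^C$, and we conclude by Lemma~\ref{lem:alt}.
\end{proof}

\section{A family of $p$-adic analytic groups and their finite quotients}

\subsection{Laurent polynomials}
Put
$$R=\Z_p[t,t^{-1}],\qquad u=t+t^{-1}-2,\qquad S=\Z_p[u]\subset R.$$
Then $S$ is a polynomial ring in $u$. As a $\Z_p$-module it is spanned by $1$ and the elements $t^n+t^{-n}$, $n\in\N$. We will make frequent use of the identity
\begin{equation}
\label{eq:square}
(t-1)^2=tu=u+u(t-1).
\end{equation}
Together with $t^{-1}=u+2-t$, it shows that $1$ and $t-1$ span $R$ over $S$. They are linearly independent over $S$, since the automorphism $t\mapsto t^{-1}$ fixes $S$ pointwise and moves $t$. Therefore each $h\in R$ can be written uniquely as
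\begin{equation}
\label{eq:coord}
h=f+g\cdot(t-1)\qquad\text{with } f,g\in S.
\end{equation}
We denote by $J(h)$ the ideal of $S$ generated by $f$ and $g$. Values of $f$ and $g$ will always refer to the variable $u$, and values of $h$ to the variable $t$. For example, $h(1)=f(0)$.

\begin{Definition}
An element $h\in R$ is \emph{admissible} if $h\notin pR$, $h(1)\in p\Z_p$, and $h(\zeta)\neq0$ for every root of unity $\zeta\in\overline{\Q}_p$ of $p$-power order, including $\zeta=1$.
\end{Definition}

\subsection{The groups}
For $m\in\N\cup\{\infty\}$ let $C_m$ be the procyclic group of order $p^m$ with generator $t$; thus $C_\infty\cong\Z_p$. Let $\Lambda_m$ be the completed group algebra of $C_m$ over $\Z_p$, so that
$$\Lambda_m=R/(t^{p^m}-1)R\quad\text{for } m\in\N,\qquad \Lambda_\infty=\Z_p[[t-1]].$$
Given an admissible $h$, define
$$V_m=\Lambda_m/h\Lambda_m,\qquad G_m=V_m\rtimes C_m,\qquad \Gamma=G_\infty .$$
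Here $C_m$ acts on $V_m$ by multiplication. Each $G_m$ is a quotient of $\Gamma$. It is topologically generated by $t$ and the image $v$ of $1$ in $V_m$.

\begin{Proposition}
\label{prop:structure}
Let $h$ be admissible, and let $p^a$ be the largest power of $p$ dividing $h(1)$.
\begin{itemize}
\item[(a)] For $m\in\N$, the group $G_m$ is a finite $p$-group of class at least $1+\frac ma$, and $G_m/[G_m,G_m]\cong\Z/p^a\Z\oplus\Z/p^m\Z$.
\item[(b)] $\Gamma$ is a torsion-free $p$-adic analytic pro-$p$ group.
\item[(c)] For all $m\in\N\cup\{\infty\}$, restriction induces an isomorphism
$$H^2(G_m)\cong\Alt(V_m)^{C_m}.$$
\end{itemize}
\end{Proposition}

\begin{proof}
(a) Multiplication by $h$ on the free $\Z_p$-module $\Lambda_m$ has determinant $\prod h(\zeta)$, where $\zeta$ runs over the $p^m$-th roots of unity. This number is nonzero. Hence multiplication by $h$ is injective, and $|V_m|$ is the largest power of $p$ dividing the determinant.

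The root $\zeta=1$ contributes $p^a$. For each $1\leq i\leq m$, the roots of order $p^i$ together contribute a nonzero element of $\Z_p$. This element is divisible by $p$, because $h(\zeta)\equiv h(1)$ modulo $\zeta-1$ and so $h(\zeta)$ is not a unit. Therefore $|V_m|\geq p^{a+m}$.

For $i\geq 1$, the $(i+1)$-st term of the lower central series of $G_m$ is $(t-1)^iV_m$. Since $V_m/(t-1)V_m\cong\Z_p/h(1)\Z_p\cong\Z/p^a\Z$, the abelianization is as stated. Each group $(t-1)^iV_m/(t-1)^{i+1}V_m$ is a quotient of $V_m/(t-1)V_m$. So if $G_m$ has class $c$, then $|V_m|\leq p^{ac}$. It follows that $ac\geq a+m$.

(b) As $h\notin pR$, the image of $h$ in $\mathbb F_p[[t-1]]$ is nonzero. By the Weierstrass preparation theorem, $V_\infty$ is a free $\Z_p$-module of finite rank. Thus $\Gamma$ is an extension of $\Z_p^n$ by $\Z_p$ for some $n$. Such a group is torsion-free and has finite rank, and hence is $p$-adic analytic \cite[Chapter~8]{DDMS}.

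(c) Multiplication by $h$ is injective on $\Lambda_m$. For finite $m$ this was shown in (a), and $\Lambda_\infty$ is a domain. Taking duals, we obtain an exact sequence of discrete $C_m$-modules
$$0\longrightarrow V_m^\vee\longrightarrow\Lambda_m^\vee\stackrel{h}{\longrightarrow}\Lambda_m^\vee\longrightarrow0 .$$
The module $\Lambda_m^\vee$ consists of all continuous functions $C_m\to A$. It is coinduced, so its cohomology vanishes in positive degrees. Its invariants form a copy of $A$ on which $h$ acts as multiplication by $h(1)\neq0$, and this map is surjective. The long exact sequence now gives $H^i(C_m,V_m^\vee)=0$ for all $i\geq1$, and Lemma~\ref{lem:res} applies.
\end{proof}

\section{Reduction to invariant cocycles}

In this section we prove parts (b) and (c) of Theorem~\ref{Thmain}, assuming the following two results. Their proofs occupy \S~5 and \S~6.

\begin{Theorem}
\label{Thm41}
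Let $h$ be admissible and put $J=J(h)$. Suppose that $t^{p^k}-1\in JR$ for some $k\in\N$. Then for every $m$ with $k\leq m\leq\infty$ we have
$$\Alt(V_m)^{C_m}\cong\Hom_{\Z_p}(S/J,A).$$
\end{Theorem}

\begin{Theorem}
\label{Thm42}
Let $B$ be a finite abelian $p$-group of rank $s$. There is an ideal $J$ of $S$, generated by two elements, such that $S/J\cong B$ as abelian groups and $u^s\in J+pS$.
\end{Theorem}

For the rest of the section we fix $B$, $s$, $b$ and $a$ as in Theorem~\ref{Thmain}(b), and an ideal $J$ as in Theorem~\ref{Thm42}. Since $S/J$ has exponent $p^b$, we have $p^b\in J$. We first choose generators of $J$ which give an admissible polynomial.

\begin{Lemma}
\label{lem:choice}
There is an admissible $h\in R$ with $J(h)=J$ and $h(1)=p^a$.
\end{Lemma}

\begin{proof}
Let $f$ and $g$ generate $J$. As $p^b\in J$, they have no common root in $\overline{\Q}_p$, and $p^b$ lies in the ideal of $\Z_p$ generated by $f(0)$ and $g(0)$. Interchanging $f$ and $g$ if necessary, we may assume that $g(0)$ divides $f(0)$. Then $g(0)$ divides $p^b$, and hence $p^a$. After replacing $f$ by
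$$f+\frac{p^a-f(0)}{g(0)}\,g,$$
we may assume that $f(0)=p^a$. Define $h$ by \eqref{eq:coord}. Then $J(h)=J$ and $h(1)=p^a$.

We have $h(-1)=f(-4)-2g(-4)$. Suppose that this number is zero. Then $g(-4)\neq0$, since otherwise $-4$ would be a common root of $f$ and $g$. In this case we replace $f$ by $f+ug$. This leaves $J(h)$ and $h(1)$ unchanged and adds $-4g(-4)$ to $h(-1)$. So we may assume that $h(-1)\neq0$.

Now let $\zeta\neq\pm1$ be a root of unity of $p$-power order, and suppose that $h(\zeta)=0$. Since $\zeta^{-1}$ is conjugate to $\zeta$ over $\Q_p$, we also have $h(\zeta^{-1})=0$. With $\xi=\zeta+\zeta^{-1}-2$, this means that
$$f(\xi)+g(\xi)(\zeta-1)=0=f(\xi)+g(\xi)(\zeta^{-1}-1).$$
As $\zeta\neq\zeta^{-1}$, we get $f(\xi)=g(\xi)=0$, a contradiction.

Finally, $h\in pR$ would imply $J\subseteq pS$, which is impossible because $S/J$ is finite. Thus $h$ is admissible.
\end{proof}

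Next we determine from which level on Theorem~\ref{Thm41} can be applied.

\begin{Lemma}
\label{lem:depth}
If $k\in\N$ and $p^k\geq 2sp^b$, then $t^{p^k}-1\in JR$.
\end{Lemma}

\begin{proof}
If $s=0$, then $J=S$ and there is nothing to prove. Let $s\geq1$ and put $j=k-b$, so that $p^j\geq 2s$. We compute in the ring $\overline R=R/JR$. By \eqref{eq:square} we have $(t-1)^{2s}=t^su^s\in p\overline R$, and therefore $t^{p^j}\in1+p\overline R$. For $i\geq1$, the $p$-th power of an element of $1+p^i\overline R$ lies in $1+p^{i+1}\overline R$. Hence $t^{p^{j+b}}\in1+p^{b+1}\overline R$. Since $p^b\overline R=0$, we obtain $t^{p^k}=1$ in $\overline R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thmain}(b),(c)]
Take $h$ as in Lemma~\ref{lem:choice}. Let $m=\infty$, or let $m\in\N$ satisfy $p^m\geq2sp^b$. By Proposition~\ref{prop:structure}(c), Lemma~\ref{lem:depth} and Theorem~\ref{Thm41},
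$$H^2(G_m)\cong\Alt(V_m)^{C_m}\cong\Hom_{\Z_p}(S/J,A)\cong B .$$
For finite $m$ this gives $M(G_m)\cong B$, and the other assertions of part (b) are contained in Proposition~\ref{prop:structure}(a). For $m=\infty$ we obtain part (c), by Proposition~\ref{prop:structure}(b).
\end{proof}

\section{Invariant cocycles and compatible sequences}

In this section we prove Theorem~\ref{Thm41}. Fix an admissible polynomial
$$h=\sum_i h_it^i=f+g\cdot(t-1),\qquad h_i\in\Z_p,\quad f,g\in S,$$
and put $J=J(h)$. The following notion is modelled on \cite[\S~7]{Er}.

\begin{Definition}
A sequence $\{\kappa_n\}_{n\in\Z}$ of elements of $A$ is \emph{compatible} if
\begin{itemize}
\item[(C1)] $\kappa_0=0$, and $\kappa_{-n}=-\kappa_n$ for all $n$;
\item[(C2)] $\sum_i h_i\kappa_{n+i}=0$ for all $n$.
\end{itemize}
The \emph{defining sequence} of a cocycle $\omega\in\Alt(V_m)^{C_m}$ is given by $\kappa_n=\omega(v,t^nv)$.
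\end{Definition}

\begin{Proposition}
\label{prop:seq}
Let $m\in\N\cup\{\infty\}$. Passing to defining sequences gives an isomorphism from $\Alt(V_m)^{C_m}$ onto the group of those compatible sequences which have period $p^k$ for some finite $k\leq m$.
\end{Proposition}

\begin{proof}
Let $\omega\in\Alt(V_m)^{C_m}$ have defining sequence $\{\kappa_n\}$. By invariance,
\begin{equation}
\label{eq:omega}
\omega(t^iv,t^jv)=\kappa_{j-i}\qquad\text{for all } i,j\in\Z.
\end{equation}
The elements $t^iv$ generate a dense subgroup of $V_m$, so $\omega$ is determined by its defining sequence. Condition (C1) holds because $\omega$ is alternating, and (C2) holds because $\omega(v,t^nhv)=0$.

If $m$ is finite, then $p^m$ is a period. If $m=\infty$, then by continuity $\omega(v,\cdot)$ vanishes on $p^lV_\infty$ for some $l$. Some $t^{p^k}$ acts trivially on the finite group $V_\infty/p^lV_\infty$, and then $p^k$ is a period.

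Conversely, let $\{\kappa_n\}$ be compatible with period $p^k$, where $k\leq m$ is finite. The rule $\omega(t^i,t^j)=\kappa_{j-i}$ defines a $\Z_p$-bilinear form on $\Lambda_k$. This form is continuous and invariant under $t$. For $x=\sum_{0\leq i<p^k}x_it^i$, condition (C1) gives
$$\omega(x,x)=\sum_i x_i^2\kappa_0+\sum_{i<j}x_ix_j(\kappa_{j-i}+\kappa_{i-j})=0,$$
so $\omega$ is alternating. By (C2) we have $\omega(t^i,t^jh)=0$ for all $i$ and $j$. Hence $h\Lambda_k$ lies in the radical of $\omega$, and $\omega$ descends to $V_k$. Its pullback to $V_m$ is an invariant cocycle with defining sequence $\{\kappa_n\}$.
\end{proof}

We now describe all compatible sequences. Identify a sequence $\{\kappa_n\}$ with the $\Z_p$-linear map $\kappa\colon R\to A$ which sends $t^n$ to $\kappa_n$. Condition (C1) says that $\kappa$ vanishes on $1$ and on all $t^n+t^{-n}$, that is, on $S$. Condition (C2) says that $\kappa$ vanishes on $hR$. So the group of compatible sequences is
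\begin{equation}
\label{eq:hom}
\Hom_{\Z_p}\bigl(R/(S+hR),A\bigr).
\end{equation}

\begin{Lemma}
\label{lem:quot}
We have $S+hR=S\oplus J\cdot(t-1)$. Consequently, $R/(S+hR)\cong S/J$ and $JR\subseteq S+hR$.
\end{Lemma}

\begin{proof}
As an $S$-module, $hR$ is generated by $h=f+g\cdot(t-1)$ and $h\cdot(t-1)$. By \eqref{eq:square},
$$h\cdot(t-1)=gu+(f+gu)(t-1).$$
So the projection of $hR$ to the second summand of $R=S\oplus S\cdot(t-1)$ is $I\cdot(t-1)$, where $I$ is the ideal of $S$ generated by $g$ and $f+gu$. Clearly $I=J$. This proves the first assertion. The other two follow, since $JR=J\oplus J\cdot(t-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm41}]
By \eqref{eq:hom} and Lemma~\ref{lem:quot}, the group of all compatible sequences is isomorphic to $\Hom_{\Z_p}(S/J,A)$, and every compatible sequence $\kappa$ vanishes on $JR$. By hypothesis, $JR$ contains $t^{n+p^k}-t^n$ for all $n$. Hence every compatible sequence has period $p^k$. As $k\leq m$, the theorem follows from Proposition~\ref{prop:seq}.
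\end{proof}

\section{Two-generator ideals with prescribed quotient}

It is easy to find some ideal of $S$ with quotient $B$: one can take an ideal generated by monomials in $p$ and $u$. However, the number of generators of such an ideal grows with the number of distinct invariants of $B$. We will replace the powers of $u$ by polynomials for which each of the generators is determined by the next two.

\begin{proof}[Proof of Theorem~\ref{Thm42}]
If $B=0$, take $J=S$. Otherwise write
$$B=\bigoplus_{i=1}^r(\Z/p^{b_i}\Z)^{n_i},\qquad b_1>b_2>\dots>b_r>0,\qquad n_i\geq 1,$$
and put $b_{r+1}=0$. Define $f_0,\dots,f_r\in S$ by $f_0=1$, $f_1=u^{n_1}$ and
\begin{equation}
\label{eq:rec}
f_{i+1}=u^{n_{i+1}}f_i+p^{\,b_i-b_{i+1}}f_{i-1}\qquad\text{for } 1\leq i\leq r-1.
\end{equation}
By induction, $f_i$ is monic of degree $n_1+\dots+n_i$ and is congruent to a power of $u$ modulo $p$. In particular, $f_r\equiv u^s \bmod pS$.

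Put $e_{-1}=0$ and $e_i=p^{\,b_{i+1}}f_i$ for $0\leq i\leq r$, so that $e_r=f_r$. We claim that
\begin{equation}
\label{eq:e}
p^{\,b_{i+1}-b_{i+2}}\,e_{i+1}=u^{n_{i+1}}e_i+e_{i-1}\qquad\text{for } 0\leq i\leq r-1.
\end{equation}
For $i\geq1$ this is \eqref{eq:rec} multiplied by $p^{\,b_{i+1}}$. For $i=0$ both sides are equal to $p^{\,b_1}u^{n_1}$.

Let $J$ be the ideal generated by $e_r$ and $e_{r-1}$. Then $u^s\in J+pS$. By \eqref{eq:e} and downward induction, $J$ contains every $e_i$. It remains to compute $S/J$.

Let $X$ be the set of pairs $(i,j)$ of non-negative integers such that either $i<r$ and $j<n_{i+1}$, or $i=r$. The polynomials $u^jf_i$ with $(i,j)\in X$ are monic, and exactly one of them has any given degree. They therefore form a $\Z_p$-basis of $S$.

Let $J'$ be the $\Z_p$-span of the elements $u^je_i$ with $(i,j)\in X$. Then $J'\subseteq J$, and $J'$ contains every $e_i$. By \eqref{eq:e}, it also contains $u^{n_{i+1}}e_i$ for $0\leq i<r$. Hence $uJ'\subseteq J'$. So $J'$ is an ideal, and it follows that $J'=J$.

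Thus $J$ has a basis obtained from the above basis of $S$ by multiplying $u^jf_i$ by $p^{\,b_{i+1}}$. Since $b_{r+1}=0$, we conclude that
$$S/J\cong\bigoplus_{i=0}^{r-1}(\Z/p^{\,b_{i+1}}\Z)^{n_{i+1}}=B .$$
This proves Theorem~\ref{Thm42} and completes the proof of Theorem~\ref{Thmain}.
\end{proof}

\begin{Example}
Let $B=\Z/p^5\Z\oplus\Z/p\Z$. The construction gives the ideal $J$ generated by $pu$ and $u^2+p^4$. Lemma~\ref{lem:choice} with $a=5$ gives
$$h=pu+(u^2+p^4)(t-1+p).$$
So for every prime $p$ and every $m\geq7$, the group
$$\bigl(\Z_p[t,t^{-1}]/(h,\ t^{p^m}-1)\bigr)\rtimes\Z/p^m\Z$$
has Schur multiplier $\Z/p^5\Z\oplus\Z/p\Z$.
\end{Example}

\begin{Remark}
Our groups have large nilpotency class and at most three generators. We do not know which abelian $p$-groups occur as multipliers of $p$-groups of class $2$, or of $p$-groups whose minimal number of generators is a given $d\geq4$.
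\end{Remark}

\end{document}
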